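\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\s}{\mathfrak{s}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\gh}{\widehat{\gamma}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Spinning and the sutured Floer homology polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Juh\'asz's theorem on the dimension of the sutured Floer homology polytope, and of the resulting bound on the depth of a sutured manifold. We take two decomposing surfaces in opposite homology classes, without matching their boundaries, and spin their sum infinitely often around $R(\gamma)$. The sum falls apart into compact surfaces homologous to $R_+(\gamma)$, whose Euler characteristics measure the distance between the two sets of outer $\spinc$ structures. The proof needs no adjunction inequality, no description of the faces of the polytope, and no decomposition with prescribed boundary.
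\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology, due to Ozsv\'ath and Szab\'o \cite{OSknot} and to Rasmussen \cite{Ras}, is the version of Heegaard Floer homology \cite{OS} for knots. The highest Alexander grading in which it is non-zero is the genus of the knot \cite{OSgenus}. Ghiggini \cite{Ghiggini}, in genus one, and Ni \cite{Ni}, in general, showed that the group in this grading has rank one only for fibred knots.

Both results rest on Gabai's theory of sutured manifolds \cite{Gabai}, in which a taut sutured manifold $(M,\gamma)$ is reduced to a product by repeatedly decomposing it along surfaces. The least number of steps needed is the \emph{depth} $d(M,\gamma)$. Juh\'asz defined the sutured Floer homology $SFH(M,\gamma)$ in \cite{sutured}. In \cite{decomposition} he showed that a decomposition along $S$ keeps exactly the summands belonging to a set $O_S$ of \emph{outer} $\spinc$ structures. In \cite{polytope} he went on to prove the following extension of the theorem of Ghiggini and Ni.

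\begin{mainthm}[Juh\'asz] \label{main:knot}
If a knot $K \subset S^3$ satisfies $\rk \widehat{HFK}(K,g(K)) < 2^{k+1}$, then its sutured exterior has depth at most $2k+1$. For $k=0$ the knot is fibred.
\end{mainthm}

This is a consequence of his main theorem, which concerns the polytope $P(M,\gamma,t)$ in $H^2(M,\partial M;\R)$ spanned by the classes $c_1(\s,t)$ with $SFH(M,\gamma,\s) \neq 0$. Our purpose is to give a simpler proof of that theorem. We deduce it from the following statement, Theorem \ref{thm:sep}, in which Floer homology does not appear. The terminology is recalled in Sections \ref{sec:sutured} and \ref{sec:floer}.

\begin{mainthm} \label{main:sep}
Let $(M,\gamma)$ be connected, taut, balanced and horizontally prime, with $H_2(M)=0$. Let $\alpha \in H_2(M,\partial M)$ lie outside the subgroup generated by product annuli and product disks. If $S$ and $S'$ are good surfaces representing $\alpha$ and $-\alpha$, then
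$$\langle c_1(\s,t),\alpha\rangle < \langle c_1(\s',t),\alpha\rangle \qquad \text{for all } \s \in O_S \text{ and } \s' \in O_{S'}.$$
\end{mainthm}

The next two results are \cite[Theorem 6.1 and Proposition 7.6]{polytope}. We prove them in Sections \ref{sec:dim} and \ref{sec:depth}.

\begin{mainthm}[Juh\'asz] \label{main:dim}
Let $(M,\gamma)$ be taut, balanced, reduced and horizontally prime, with $H_2(M)=0$. Assume that no component is the product over an annulus or a pair of pants. Then
$$\dim P(M,\gamma,t) = \dim H^2(M,\partial M;\R) = b_1(M) = b_1(\partial M)/2,$$
and $\rk SFH(M,\gamma) \ge b_1(M)+1$.
\end{mainthm}

The two products are not excluded explicitly in \cite[Theorem 6.1]{polytope}, but they have to be: they satisfy all the other hypotheses, and their polytope is a point although $b_1>0$.

\begin{mainthm}[Juh\'asz] \label{main:depth}
Let $(M,\gamma)$ be taut and balanced, with $H_2(M)=0$, and let $k \ge 0$ be an integer. If $\rk SFH(M,\gamma) < 2^{k+1}$, then $d(M,\gamma) \le 2k$.
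\end{mainthm}

The proof of Theorem \ref{main:dim} in \cite{polytope} begins with an adjunction inequality, which is used to relate taut decompositions to faces of the polytope. A theorem of Scharlemann \cite[Theorem 2.5]{Scharlemann} then supplies taut decomposing surfaces in the classes $\pm\alpha$ that have the same boundary in $R(\gamma)$. These are glued along their common boundary, and the result is compared with $R_+(\gamma)$ by computing indices and rotation numbers along the sutures. Ghosh and Li \cite{GL} have since proved the monopole and instanton analogues of Theorems \ref{main:dim} and \ref{main:depth}, and Agol and Zhang \cite{AZ} have proved a related theorem on faces of the Thurston norm ball. We know of no other proof of Theorem \ref{main:dim} itself.

Our proof omits all of the steps just listed. We leave $\partial S$ and $\partial S'$ as they are, and add to $S+S'$ infinitely many parallel copies of $R(\gamma)$. The sum is a sequence of disjoint compact surfaces $\Sigma_i$, each bounded by a copy of the sutures, and the additivity of an Euler number gives
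\begin{equation} \label{eqn:width}
\langle c_1(\s',t)-c_1(\s,t),\alpha\rangle = \sum_{i \in \Z} \bigl(\chi(R_+(\gamma))-\chi(\Sigma_i)\bigr).
\end{equation}
Once closed components have been removed, tautness makes every term non-negative. If all the terms vanish, then the $\Sigma_i$ are horizontal, and the double curves give product annuli and disks that represent $\alpha$. From Floer theory, the proofs of Theorems \ref{main:dim} and \ref{main:depth} take only the decomposition formula and the non-vanishing theorem of \cite{decomposition}. No result of \cite{polytope} is used.

Several ideas are borrowed. The plan of comparing two opposite decompositions is due to Ghiggini and Ni. Sorting a cut-and-paste surface into horizontal levels, and exchanging pieces to remove its closed components, both come from \cite[Section 6]{Ni}; they were adapted to $SFH$ in \cite{decomposition,polytope}. Spinning a surface around $R(\gamma)$ is a device of Gabai \cite{Gabai}, and our Euler number is a form of Thurston's count of negative tangencies \cite{Thurston}. Lemma \ref{lem:reduced} is a variant of \cite[Lemma 2.13]{polytope}, and the induction in Section \ref{sec:depth} follows Juh\'asz's, except that we apply the decomposition formula to no separating annulus. Our contribution is the use of infinite spinning to obtain \eqref{eqn:width}, and the direct route from there to the theorems.

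\section{Sutured manifolds} \label{sec:sutured}

We refer to \cite{Gabai, decomposition} for sutured manifolds and their decompositions. This section fixes our conventions and states the topological results that we quote.

\begin{note}
Throughout, $\gamma$ is a union of annuli with oriented cores $s(\gamma)$, and we write $R_\pm$ for $R_\pm(\gamma)$. Surfaces are oriented and properly embedded. A manifold is \emph{open} if it has no closed component. For transverse surfaces $F$ and $G$, the components of $F \cap G$ are the \emph{double curves}, and $F+G$ is the surface obtained by oriented cut-and-paste along them.
\end{note}

\begin{defn}
We call $(M,\gamma)$ \emph{balanced} if $M$ and $R(\gamma)$ are open and $\chi(R_+)=\chi(R_-)$. It is \emph{taut} if $M$ is irreducible, and $R(\gamma)$ is incompressible and minimizes the Thurston norm in its class in $H_2(M,\gamma)$. Let $\T$ be the class of taut balanced sutured manifolds with $H_2(M)=0$.

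The \emph{product} over a surface $Q$ is $(Q \times I,\partial Q \times I)$. The \emph{depth} is the least length of a sequence of taut decompositions, along possibly disconnected surfaces, that ends in a product.
\end{defn}

\begin{defn}
A \emph{product annulus} is an annulus with one boundary circle in each of $R_+$ and $R_-$. A \emph{product disk} is a disk that meets $\gamma$ in two essential arcs. We call $(M,\gamma)$ \emph{reduced} if each incompressible product annulus is parallel in $(M,R(\gamma))$ to a component of $\gamma$.

An open incompressible surface $\Sigma$ is \emph{horizontal} if $\partial\Sigma$ is isotopic to $s(\gamma)$ in $\gamma$, $[\Sigma]=[R_+]$ in $H_2(M,\gamma)$, and $\chi(\Sigma)=\chi(R_+)$. We call $(M,\gamma)$ \emph{horizontally prime} if each horizontal surface is parallel to $R_+$ or to $R_-$.

An open decomposing surface is \emph{good} if each of its boundary components meets both $R_+$ and $R_-$. Thus it meets $\gamma$ and $R(\gamma)$ in arcs only.
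\end{defn}

In a taut sutured manifold, the boundary circles of a compressible product annulus bound disks in $R(\gamma)$, so such an annulus cuts off a copy of $D^2 \times I$.

\begin{thm} \label{thm:quoted}
Let $(M,\gamma) \in \T$.
\begin{enumerate}
\item Every non-zero class in $H_2(M,\partial M)$ is represented by a good surface that gives a taut decomposition.
\item Product disks and incompressible product annuli give taut decompositions.
\item The number of pairwise disjoint, pairwise non-parallel horizontal surfaces in $(M,\gamma)$ is bounded.
\item If $(M,\gamma)$ is a product, then every horizontal surface is parallel to both $R_+$ and $R_-$, and every disjoint union of incompressible product annuli is isotopic to a vertical one.
\end{enumerate}
\end{thm}

Part (1) is Gabai's \cite[Lemma 0.7]{Gabai2}, which provides a groomed surface. Its closed components are null-homologous and may be deleted by \cite[Lemma 0.4]{Gabai2}. The finger moves of \cite[Lemma 4.5]{decomposition} then make it good without changing the decomposed manifold. Part (2) is \cite[Lemma 3.12]{Gabai}, part (3) is Haken finiteness \cite[Proposition V.1.6]{JS}, and part (4) is due to Waldhausen \cite[Proposition 3.1 and Lemma 3.4]{Waldhausen}.

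\begin{lem} \label{lem:norm}
Let $(M,\gamma)$ be connected and taut, with $M$ and $R(\gamma)$ open and $H_2(M)=0$. Then $\partial M$ is connected and $(M,\gamma) \in \T$. If $\partial M$ is a sphere, then $(M,\gamma)$ is the product over a disk. Otherwise the following hold.
\begin{enumerate}
\item No suture is null-homotopic in $M$.
\item If $\Sigma$ is an open surface with $\partial\Sigma$ isotopic to $s(\gamma)$ in $\gamma$, then $\chi(\Sigma) \le \chi(R_+)$, and in case of equality $\Sigma$ is horizontal.
\end{enumerate}
\end{lem}

\begin{proof}
The boundary is connected because $H_2(M)=0$. If it is a sphere, then $M$ is a ball, and incompressibility leaves room for only one suture. Assume that it is not. A null-homotopic suture would bound disks in both $R_+$ and $R_-$ by the loop theorem, so (1) holds.

Hence none of $R_+$, $R_-$, $\Sigma$ has a disk or sphere component, and the norm of each is $-\chi$. All three are homologous, since $H_2(M,\gamma) \to H_1(\gamma)$ is injective. Comparing $R(\gamma)$ with two copies of $\Sigma$ gives $2\chi(\Sigma) \le \chi(R_+)+\chi(R_-)$. The cases $\Sigma=R_\pm$ show that $(M,\gamma)$ is balanced, and the inequality in (2) follows. Its proof would allow closed components other than spheres. A compression of an open surface raises $\chi$ and creates no sphere, so equality forces $\Sigma$ to be incompressible.
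\end{proof}

\begin{rem}
By the Mayer--Vietoris sequence, cutting along an open surface preserves the condition $H_2=0$. Decomposing along good surfaces, horizontal surfaces or product annuli also keeps $R(\gamma)$ open. So if such a decomposition of a member of $\T$ is taut, then the result and all its components lie in $\T$.
\end{rem}

\section{Sutured Floer homology and Euler numbers} \label{sec:floer}

Let $(M,\gamma) \in \T$. It is convenient to attach two infinite ends to $M$ from the start.

\begin{note}
Identify $\gamma$ with $s(\gamma) \times [-1,1]$, and put
$$\Mh = \bigl(R_- \times (-\infty,-1]\bigr) \cup M \cup \bigl(R_+ \times [1,\infty)\bigr), \qquad \gh = \partial\Mh = s(\gamma) \times \R.$$
The second coordinate $z$ and the \emph{vertical} vector field $\partial_z$ are defined on $\Mh \setminus \Int M$. Fix a metric that is a product on the ends and near $\gh$. All surfaces are taken to be orthogonal to $\gh$. We always isotope a good surface $S$ so that it is tangent to $\partial_z$ along $\partial S$. Adding vertical strips then extends it to a surface $\widehat{S} \subset \Mh$.
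\end{note}

A $\spinc$ structure $\s$ on $(M,\gamma)$ is represented by a unit vector field $v$ on $\Mh$ that equals $\partial_z$ outside $\Int M$. Each component of $M$ is balanced and has connected boundary, so the plane bundle $\partial_z^\perp$ over $\partial M$ has a trivialization $t$, see \cite[Proposition 3.4]{decomposition}. The Euler class of $v^\perp$ relative to $t$ is denoted by $c_1(\s,t) \in H^2(M,\partial M)$. For a decomposing surface $S$ with unit normal $\nu_S$, the set $O_S$ consists of those $\s$ that have a representative with $v \neq -\nu_S$ everywhere on $S$.

The finitely generated group $SFH(M,\gamma)$ of \cite{sutured} is the direct sum of groups $SFH(M,\gamma,\s)$. We abbreviate its rank to $r(M)$. A product has $r=1$. The chain complex of a disjoint union is a tensor product, so ranks multiply, also in each $\spinc$ structure. The following are \cite[Theorems 1.3 and 1.4]{decomposition}.

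\begin{thm} \label{thm:floer}
Let $(M,\gamma)$ be balanced.
\begin{enumerate}
\item Let $(M,\gamma) \rightsquigarrow^S (M',\gamma')$ be a decomposition along an open surface. Assume that, in each component $V$ of $R(\gamma)$, the closed curves of $S \cap V$ are parallel and coherently oriented, and that each of them is either non-zero in $H_1(V)$ or the oriented boundary of a subsurface of $V$. Then
$$SFH(M',\gamma') \cong \bigoplus_{\s \in O_S} SFH(M,\gamma,\s).$$
\item If $(M,\gamma)$ is taut, then $r(M) \ge 1$.
\end{enumerate}
\end{thm}

The condition on closed curves is vacuous for good surfaces and for horizontal ones.

\begin{defn}
A surface $F \subset \Mh$ is \emph{upward} if $\langle \nu_F,\partial_z\rangle \ge 0$ outside $\Int M$. Let $F$ be upward and let $v$ be as above. Wherever $\nu_F \neq -v$, the shortest rotation from $\nu_F$ to $v$ identifies $TF$ with $v^\perp$. In particular, it trivializes the complex line bundle $\Hom_{\mathbb{C}}(TF,v^\perp)$ over $F \setminus \Int M$. Let $\delta(F,v) \in \Z$ be the Euler number of this bundle relative to this trivialization.
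\end{defn}

\begin{lem} \label{lem:delta}
Let $v$ and $v'$ represent $\s$ and $\s'$, and let $F$, $G$, $\Sigma$ be upward.
\begin{enumerate}
\item If $\nu_F \neq -v$ everywhere, then $\delta(F,v)=0$.
\item If $S$ is good, then $\delta(\widehat S,v)-\delta(\widehat S,v') = \langle c_1(\s,t)-c_1(\s',t),[S]\rangle$.
\item If $F$ and $G$ are transverse, then $F+G$ is upward, and $\delta(F+G,v)=\delta(F,v)+\delta(G,v)$.
\item If $\Sigma$ is compact and $\partial\Sigma$ is isotopic to $s(\gamma)$ in $\gh$, then $\delta(\Sigma,v)=\chi(R_+)-\chi(\Sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) the trivialization extends over $F$. For (2), rotate $t$ into a trivialization of $TS$ along $\partial S$. Then $\delta(\widehat S,v)=\langle c_1(\s,t),[S]\rangle-e(TS,t)$, and the last term does not depend on $v$.

In (3), the normals of $F+G$ near a double curve are non-negative combinations of $\nu_F$ and $\nu_G$, so $F+G$ is upward. On the unit tangent bundle of $\Mh$, the line bundle with fibre $\Hom_{\mathbb{C}}(u^\perp,v^\perp)$ at $u$ is trivialized away from the section $-v$. The number $\delta(F,v)$ is the value of its relative Euler class on the lift of $F$ given by $\nu_F$. Up to homotopy, the lift of $F+G$ consists of the lifts of $F$ and $G$ and of two strips over each double curve. Across one strip the normal turns from $\nu_F$ to $\nu_G$, and across the other it turns back along the same arc. So the two strips cancel.

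In (4), the outward normal $n$ of $\gh$ is orthogonal to $\nu_\Sigma$ and to $v$ along $\partial\Sigma$, so the rotation fixes it. Hence $\delta(\Sigma,v)=e(v^\perp|_\Sigma,n)-e(T\Sigma,n)$. The second term is $\chi(\Sigma)$ by the Poincar\'e--Hopf theorem. The first depends only on the class of $\Sigma$ in $H_2(\Mh,\gh)$, which is $[R_+]$ because $H_2(M)=0$. Since $v^\perp|_{R_+}=TR_+$, it equals $\chi(R_+)$.
\end{proof}

\section{Spinning two opposite surfaces}

\begin{thm} \label{thm:sep}
Let $(M,\gamma) \in \T$ be connected and horizontally prime, and let $S$ and $S'$ be good surfaces with $[S]=\alpha=-[S']$. Suppose that some $\s \in O_S$ and $\s' \in O_{S'}$ satisfy
$$\langle c_1(\s',t)-c_1(\s,t),\alpha\rangle \le 0.$$
Then $\alpha$ is represented by a union of product annuli and product disks.
\end{thm}

\begin{proof}
We may assume that $\alpha \neq 0$, so $\partial M$ is not a sphere. We also regard $\alpha$ as an element of $H^1(M)=H^1(\Mh)$. Deleting the part $|z|>N$ of $\Mh$ leaves a copy of $(M,\gamma)$. Taking $N$ large, we can therefore apply Lemma \ref{lem:norm} and horizontal primeness to any compact surface in $\Mh$.

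\medskip
\emph{Step 1: Spinning.}
Represent $\s$ and $\s'$ by vector fields with $v \neq -\nu_S$ on $S$ and $v' \neq -\nu_{S'}$ on $S'$. These are open conditions, so we may perturb $S'$ to make the two surfaces, and also their boundaries, transverse. Give
$$H = \bigl(R_+ \times \{2,3,\dots\}\bigr) \cup \bigl(R_- \times \{-2,-3,\dots\}\bigr)$$
the normal $\partial_z$, and form the upward surfaces
$$F=\widehat S+H, \qquad G=\widehat{S'}, \qquad \Sigma=F+G.$$

The surface $G$ is open. So is $F$, because the double curves of $\widehat S$ and $H$ are arcs ending on $\gh$. Moreover, $F \cap G$ contains only finitely many circles. Indeed, only finitely many double curves meet $M$. A double circle missing $M$ would bound a disk in one of the vertical strips of $G$. A generic vertical line through that disk would cross $F$ in both directions, although $F$ is upward.

Every component of $H$ separates, so $F$ and $G$ are dual to $\alpha$ and $-\alpha$. Hence there is a locally constant function $h \colon \Mh \setminus \Sigma \to \Z$ that increases by one across $\Sigma$. Let $\Sigma_i$ be the part of $\Sigma$ between the values $i-1$ and $i$. We claim the following.
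\begin{itemize}
\item[$(*)$] Each $\Sigma_i$ is compact, and $\partial\Sigma_i$ is isotopic to $s(\gamma)$ in $\gh$. Moreover, $\Sigma_i$ is parallel to $R_+$ for $i \gg 0$, and to $R_-$ for $i \ll 0$.
\end{itemize}
Before the corners are rounded we have $h=a+b$, where $a$ counts crossings with $\widehat S \cup \widehat{S'}$ and $b$ counts crossings with $H$. The function $a$ is bounded, and is constant along vertical lines. The function $b$ is constant on $M$, and is otherwise a non-decreasing function of $z$ that takes every integer value. So $\Sigma_i$ is compact, and $\partial\Sigma_i$ is a staircase over $s(\gamma)$, that is, the graph of a step function completed by vertical risers. For $|i|$ large, $\Sigma_i$ misses $M$ and is itself a staircase over $R_+$ or $R_-$. This proves $(*)$.

By $(*)$, only finitely many terms of the sum
$$E(F,G)=\sum_{i \in \Z}\bigl(\chi(R_+)-\chi(\Sigma_i)\bigr)$$
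are non-zero. Parts (4) and (3) of Lemma \ref{lem:delta} give
$$E(F,G)=\delta(\Sigma,v)=\delta(\widehat S,v)+\delta(H,v)+\delta(\widehat{S'},v).$$
By part (1), the first two terms on the right vanish, and so does $\delta(\widehat{S'},v')$. Part (2) now yields \eqref{eqn:width}:
$$E(F,G)=\langle c_1(\s,t)-c_1(\s',t),-\alpha\rangle \le 0.$$

\medskip
\emph{Step 2: Removing closed components.}
Consider all pairs of transverse open surfaces that agree with $(F,G)$ outside some compact subset of $\Int\Mh$. Since $H_2(M)=0$, they are again dual to $\alpha$ and $-\alpha$. So $h$, $\Sigma_i$ and $E$ are defined for every such pair. We normalize $h$ to be unchanged on $\gh$; then it changes only on a compact set, and $(*)$ still holds. Among the pairs with $E \le 0$, choose one with the fewest double circles, and call it $(F,G)$ from now on. We show that $\Sigma=F+G$ is open.

A \emph{patch} is the closure of a component of $F \setminus G$ or of $G \setminus F$. The surface $\Sigma$ is obtained by regluing the patches, and gluing along circles does not affect Euler characteristics. The two moves below are compactly supported and leave the double arcs alone. So they cannot raise $E$ unless they lower the total Euler characteristic of the patches.

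Suppose first that some patch $D$, say in $F$, is a disk bounded by a double circle. Surgery on $G$ along $D$ removes this circle and raises the Euler characteristic by two. It creates at most one closed component, and discarding that component lowers the Euler characteristic by at most two. This contradicts the choice of $(F,G)$. Hence every patch that misses $\gh$ has $\chi \le 0$.

Now suppose that $\Sigma$ has a closed component. Let $A \subset F$ and $B \subset G$ be the unions of its patches. The two patches of $F$ on either side of a double curve belong to different surfaces $\Sigma_i$, and the same is true for $G$. So $A$ and $B$ are subsurfaces with no double curves in their interiors, and $\partial A=-\partial B$ is a union of double circles. It is non-empty because $F$ and $G$ are open. Replace $F$ and $G$ by
$$(F \setminus A) \cup (-B) \qquad\text{and}\qquad (G \setminus B) \cup (-A).$$
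These surfaces only touch along $\partial A$, and rounding the corners separates them there. The total Euler characteristic is unchanged. Any closed component of the new surfaces is glued along circles from patches with $\chi \le 0$, so discarding it does not lower the total. This again contradicts the choice of $(F,G)$.

\medskip
\emph{Step 3: Finding product annuli and disks.}
All the $\Sigma_i$ are now open, and $E(F,G) \le 0$. By Lemma \ref{lem:norm}(2), every $\Sigma_i$ is horizontal, hence parallel to $R_-$ or to $R_+$. By $(*)$, there is a $j$ such that $\Sigma_j$ is parallel to $R_-$ and $\Sigma_{j+1}$ is parallel to $R_+$. The region $J$ between them is obtained from $\Mh$ by deleting two collars. So $(J,J \cap \gh)$ is homeomorphic to $(M,\gamma)$ by a map that is homotopic in $\Mh$ to the inclusion.

Near a double curve $c$, the surfaces $F$ and $G$ cut out four quadrants, on which $h$ takes the values $i-1$, $i$, $i+1$, $i$ for some $i$. Cut-and-paste opens a channel between the two quadrants of value $i$. Its cross-section is a band $B_c \cong c \times I$ running from $\Sigma_i$ to $\Sigma_{i+1}$. The finitely many bands with $i=j$ are product annuli and product disks in $J$.

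Up to isotopy, cutting $J$ along these bands gives back the components of $\Mh \setminus (F \cup G)$ on which $h=j$. So a loop in $J$ can be homotoped to meet $F$ only when it passes through a channel. Each passage through $B_c$ crosses $F$ once, with a sign that depends only on the direction of travel. With suitable orientations, the union of the bands is therefore dual to $\alpha|_J$.
\end{proof}

\section{Dimension of the polytope} \label{sec:dim}

\begin{lem} \label{lem:reduced}
Let $(M,\gamma) \in \T$ be connected and reduced, and not the product over an annulus or a pair of pants. Then all product annuli and product disks are zero in $H_2(M,\partial M)$.
\end{lem}

\begin{proof}
A product annulus $A$ cuts off a product $X_A$, which is either a copy of $D^2 \times I$ missing $\gamma$ or a collar of a component of $\gamma$. So $[A]=0$.

Let $D$ be a product disk, and let $N$ be a regular neighborhood of the union of $D$ and the components of $\gamma$ that it meets. Then $N$ is a connected product whose frontier consists of product annuli. If $N \subset X_A$ for one of these annuli, then $D$ lies in a collar of a component of $\gamma$, so $[D]=0$. Otherwise $M$ is the union of $N$ and the pieces $X_A$, and hence is a product. As it is reduced, its base is a disk, an annulus or a pair of pants. Only the disk is allowed, and then $H_2(M,\partial M)=0$.
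\end{proof}

\begin{proof}[Proof of Theorem \ref{main:dim}]
Duality gives $\dim H^2(M,\partial M;\R)=b_1(M)$. This equals $b_1(\partial M)/2$, since $\chi(\partial M)=2\chi(M)$, $H_2(M)=0$, and each component of $M$ has connected boundary. Let
$$C=\{\,c_1(\s,t) : \rk SFH(M,\gamma,\s)>0\,\} \subset H^2(M,\partial M;\R).$$
This set is non-empty, lies in $P(M,\gamma,t)$, and has at most $r(M)$ elements. So it suffices to show that $C$ lies in no affine hyperplane. For a disjoint union, $C$ is the product of the corresponding sets of the components, so we may assume that $M$ is connected.

The points of $C$ are integral. If they lay in a hyperplane, then some non-zero $\alpha \in H_2(M,\partial M)$ would be constant on $C$. By Theorem \ref{thm:quoted}(1), there are good surfaces $S$ and $S'$ in the classes $\alpha$ and $-\alpha$ that give taut decompositions. By Theorem \ref{thm:floer}, there are $\s \in O_S$ and $\s' \in O_{S'}$ whose classes belong to $C$. Theorem \ref{thm:sep} and Lemma \ref{lem:reduced} then give $\alpha=0$, a contradiction.
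\end{proof}

\section{Bounding the depth} \label{sec:depth}

\begin{lem} \label{lem:halve}
Let $(M,\gamma) \in \T$ be connected, horizontally prime, and not a product. Then two taut decompositions turn it into some $(M',\gamma') \in \T$ with $r(M') \le r(M)/2$. In particular, $r(M) \ge 2$.
\end{lem}

\begin{proof}
Decompose along non-separating product disks and product annuli, one at a time, for as long as possible. These surfaces are incompressible, so we stay in $\T$ by Theorem \ref{thm:quoted}(2). The process stops. Indeed, $\chi(R_+)=\chi(\partial M)/2$ is at most one, and it increases with each disk and is unchanged by each annulus. Furthermore, consecutive annuli are disjoint and have connected complement, so their homology classes are linearly independent.

Theorem \ref{thm:floer}(1) applies at each step, so $r$ does not increase. For a non-separating annulus $A$ this is because $H_2=0$ forces $[\partial A] \neq 0$ in the homology of the boundary. Thus at most one circle of $\partial A$ is null-homologous in $R(\gamma)$, and we can orient $A$ to suit that circle.

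Let $(M_1,\gamma_1)$ be the result. At each step, a regular neighborhood of the union of the sutures and the decomposing surface is a product. So $M$ is obtained from $M_1$ by gluing a product $Q \times I$ to all of $\gamma_1$. In particular, $M_1$ is not a product, so $\partial M_1$ is not a sphere and $H_2(M_1,\partial M_1) \neq 0$. The annuli $\gamma_1$ are incompressible in $M$, by Lemma \ref{lem:norm}(1) and the injectivity of $\pi_1(M_1) \to \pi_1(M)$. A single decomposition along them turns $M$ into $M_1 \sqcup (Q \times I)$.

We check that $M_1$ is horizontally prime. Given a horizontal surface $\Sigma \subset M_1$, extend it to $\Sigma^*=\Sigma \cup (Q \times \{1/2\}) \subset M$. Each component of $\Sigma^*$ is crossed once by some arc $\{q\} \times I$, so it cannot be closed, as $H_2(M)=0$. By Lemma \ref{lem:norm}(2), $\Sigma^*$ is horizontal, so one of its sides is a product. By Theorem \ref{thm:quoted}(4), cutting this side along $\gamma_1$ leaves products. Hence the corresponding side of $\Sigma$ is a product.

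Finally, take a non-zero $\alpha \in H_2(M_1,\partial M_1)$, and good surfaces $S$ and $S'$ in the classes $\alpha$ and $-\alpha$ that give taut decompositions of $M_1$. All product annuli and disks in $M_1$ separate, so $O_S \cap O_{S'}=\emptyset$ by Theorem \ref{thm:sep}. By Theorem \ref{thm:floer}, the ranks of the two decomposed manifolds are positive and have sum at most $r(M_1) \le r(M)$. As the second decomposition, we choose the one with the smaller rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:depth}]
We use induction on $k$. The components of $M$ have rank at most $r(M)$ and can be decomposed simultaneously. So we may assume that $M$ is connected and not a product.

Choose disjoint horizontal surfaces $\Sigma_1,\dots,\Sigma_{m-1}$, ordered from $R_-$ to $R_+$, such that none of the $m$ layers into which they cut $M$ is a product. By parts (3) and (4) of Theorem \ref{thm:quoted}, we can take $m \ge 1$ to be maximal. Then each component of each layer is horizontally prime. Otherwise a horizontal surface in it, completed by copies of $R_-$ in the other components, would split the layer into two non-products.

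The layers are taut, because the $\Sigma_i$ are incompressible and norm minimizing. By Theorem \ref{thm:floer}(1), the product of the ranks of all their components is at most $r(M)$. Every layer has a component of rank at least two, by Lemma \ref{lem:halve}. Hence $r(M) \ge 2$, which settles the case $k=0$.

Let $k \ge 1$. If $m \ge 2$, then every component of every layer has rank at most $r(M)/2<2^k$, so $d(M,\gamma) \le 1+2(k-1)$ by induction. If $m=1$, then $M$ is horizontally prime, and Lemma \ref{lem:halve} and induction give $d(M,\gamma) \le 2+2(k-1)$.
\end{proof}

Theorem \ref{main:knot} is the case $Y=S^3$ of the following.

\begin{cor}
Let $K$ be a null-homologous knot with irreducible exterior in a rational homology sphere $Y$. If $\rk\widehat{HFK}(Y,K,g(K))<2^{k+1}$, then the sutured exterior $Y(K)$ has depth at most $2k+1$. For $k=0$ the knot is fibred.
\end{cor}

\begin{proof}
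Decomposing $Y(K)$ along a Seifert surface $R$ of minimal genus gives a taut balanced sutured manifold $Y(R)$, which has $H_2=0$ by Alexander duality. By \cite[Theorem 1.5]{decomposition}, $SFH(Y(R)) \cong \widehat{HFK}(Y,K,g(K))$. So $Y(R)$ has depth at most $2k$ by Theorem \ref{main:depth}. For $k=0$ it is a product, which means that $R$ is a fibre.
\end{proof}

\end{document}
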